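\documentclass[a4paper, 11pt, reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb, mathtools, enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{step}{\sc Step}
\numberwithin{equation}{section}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\eps}{\epsilon}
\newcommand{\hh}{\widehat h}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dr}{dr}
\DeclareMathOperator{\vol}{vol}
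\DeclareMathOperator{\sesh}{sesh}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title[Abelian subquotients of automorphisms]{Abelian subquotients of automorphisms of projective varieties, and groups of large dynamical rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be an automorphism of a complex projective variety with $d_2(f)<d_1(f)^2$. We prove that its first dynamical degree is attained on a subquotient which either is an abelian variety or has all its intermediate dynamical degrees equal. It follows that, in dimension $n$, every automorphism group of dynamical rank greater than $n/2$ contains an element of positive entropy whose first dynamical degree comes from an abelian variety. The bound $n/2$ is optimal.
\end{abstract}

\maketitle

\section{Introduction}

In 2004, Dinh and Sibony \cite{DS04} showed that a commutative group of automorphisms of positive entropy of an $n$-dimensional compact K\"ahler manifold has rank at most $n-1$. Zhang \cite{Zhang09} turned this into a theorem of Tits type, which Hu \cite{Hu20} extended to all characteristics. These theorems attach a \emph{dynamical rank} $\dr(G)\le n-1$ to every group $G\le\Aut(X)$ whose action on $\NS_\bR(X)$ is solvable and Z-connected (that is, has connected Zariski closure). It is the rank of the quotient of $G$ by its subgroup of elements of null entropy.

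Products of surfaces give dynamical rank $\lfloor n/2\rfloor$, and it is natural to ask whether anything larger must involve an abelian variety. Zhang \cite{Zhang16} treated rank $n-1$ under an extra hypothesis, for example that $X$ is not rationally connected. Hu and Li \cite{HL} studied rank $n-2$, and Cantat and Zeghib \cite{CZ} studied lattices of real rank $n-1$. In this paper we treat the whole range $\dr(G)>n/2$, with no hypothesis on $X$. It turns out that the abelian variety is already forced by the dynamical degrees of a single automorphism.

To state this we must allow the abelian variety to be the generic fibre of an invariant fibration. As in \cite{AX}, we therefore use twisted automorphisms. All ground fields $\bk$ are abstractly isomorphic to $\bC$. A \emph{system} $(X,f)$ is a projective variety over $\bk$, together with an automorphism $f$ of the scheme $X$ lying over an automorphism $\sigma$ of $\bk$. If $H$ is ample and $n=\dim X$, its dynamical degrees are
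\[
d_i(f)\coloneqq\lim_{m\to\infty}\big((f^m)^*H^i\cdot H^{n-i}\big)^{1/m}.
\]
A \emph{subquotient} of $(X,f)$ is a system $(Y,g)$ obtained from it by finitely many of the following operations:
\begin{enumerate}[(i)]
\item replacing the automorphism by a positive iterate;
\item extending $(\bk,\sigma)$ to an algebraically closed field of finite transcendence degree over $\bk$;
\item passing to the source of an equivariant generically finite surjective morphism;
\item passing to the target of an equivariant surjective morphism;
\item passing to an invariant subvariety.
\end{enumerate}
If $a$ is the product of the exponents used in (i), then $d_i(g)\le d_i(f)^a$. We call the subquotient \emph{full} if $d_1(g)=d_1(f)^a$.

\begin{theorem}\label{thm-main}
Let $X$ be a complex projective variety of dimension $n\ge2$, and $f$ an automorphism of $X$ with $d_2(f)<d_1(f)^2$. Let $(Y,g)$ be a full subquotient of the smallest possible dimension $m$.
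\begin{enumerate}[{\em (1)}]
\item Either $d_1(g)=d_2(g)=\dots=d_{m-1}(g)$, or some full subquotient of $(X,f)$ is an abelian variety of dimension $m$.
\item If moreover $d_1(f^{-1})<d_1(f)$, then the second alternative holds and $3\le m\le n$. In this case a power of $d_1(f)$ is the first dynamical degree of an untwisted automorphism of a complex abelian variety of dimension $m$. In particular, this power has degree at most $n^2$ over $\bQ$.
\end{enumerate}
\end{theorem}

\begin{remark}
(1) The multipliers $\mu_i\coloneqq d_i(f)/d_{i-1}(f)$ form a non-increasing sequence. The hypothesis $d_2<d_1^2$, familiar from \cite{DF}, says that $\mu_1>\mu_2$. The first alternative says that the multipliers of $g$ are $(\lambda,1,\dots,1,\lambda^{-1})$, as for the product of a surface automorphism with an identity map.

(2) The variety $X$ may be rationally connected, and $f$ may have any number of multipliers equal to $1$.

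(3) The theorem does not say that $X$ itself is a quotient of an abelian variety, which is already false for products. We do not prove this even when $f$ preserves no fibration. The case $\mu_1=\mu_2$ and the case of positive characteristic are also not treated.
\end{remark}

Our second result concerns the question raised above.

\begin{theorem}\label{thm-rank}
Let $X$ be a complex projective variety of dimension $n\ge2$, and $G\le\Aut(X)$ a group whose action on $\NS_\bR(X)$ is solvable and Z-connected. If $\dr(G)>n/2$, then $G$ contains an element $f$ of positive entropy such that some full subquotient of $(X,f)$ is an abelian variety of dimension at least $3$.
\end{theorem}

The conclusion fails for $\dr(G)=\lfloor n/2\rfloor$; see Example~\ref{eg-sharp}.

We use neither the minimal model program nor Chern class criteria for torus quotients. The main new point is that the first asymptotic cohomology of an invariant divisor class vanishes, once the class is corrected by an invariant divisor (Proposition~\ref{prop-vanishing}). Since the leading nef eigenclass has square zero, this produces big classes of arbitrarily small volume which dominate suitable invariant line bundles. We then apply the $\bP^1$-bundle construction from OpenAI's proof of nonvanishing \cite{OAI}, in the form given by Z.~Hu, Ji and Liu \cite{HJL}. Invariance under $f$ takes the place of the induction on dimension used there. The outcome is a rational vector field on a cover, and integrating it yields the abelian variety. We quote three results from the preprint \cite{HJL}, all stated below, but we do not use the abundance theorem.

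Section~\ref{sec-prelim} collects the facts on Seshadri constants and asymptotic cohomology that we need. Theorems~\ref{thm-main} and~\ref{thm-rank} are proved in Sections~\ref{sec-main} and~\ref{sec-rank}.

\section{Preliminaries}\label{sec-prelim}

Throughout this section, $Z$ is a smooth projective variety of dimension $N$. We refer to \cite{Laz} for positivity. The letters $c$ and $C$ denote positive constants which may change from line to line.

\subsection{Systems and dynamical degrees}

Dynamical degrees of systems are birational invariants and form a log-concave sequence. For an invariant fibration, $d_1$ is the maximum of the first dynamical degrees of the base and of the generic fibre \cite[Theorems A and B]{AX}. The operations (ii) and (iii) preserve every $d_i$, while (iv) and (v) do not increase them.

Resolution of singularities is functorial, also for field automorphisms, so it is an instance of (iii). The base of an invariant rational fibration is a subquotient: take its closure in the Chow variety and use the graph. So is the geometric generic fibre, which is an invariant subvariety after an extension of scalars.

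A \emph{moving periodic subvariety} of a system $(Z,f)$ is a periodic subvariety of $Z_{\bk'}$, for some extension as in (ii), whose image in $Z$ is dense. It is the generic member of a family covering $Z$, and it may be a point.

The reverse Khovanskii--Teissier inequality \cite{JL} states that, for nef classes,
\begin{equation}\label{eq-rKT}
(B^i\cdot B'^{N-i})\,A^N\le\tbinom Ni(B^i\cdot A^{N-i})(A^i\cdot B'^{N-i}).
\end{equation}
Applying it to the pullbacks of an ample $\bR$-class $A$ by iterates of $f$, we get
\begin{equation}\label{eq-submult}
d_i(f)^m\le\tbinom Ni\,\big((f^m)^*A^i\cdot A^{N-i}\big)/A^N\qquad(m\ge1).
\end{equation}

\subsection{Polarizations and Seshadri constants}

A \emph{polarization} of $Z$ is an ample $\bQ$-divisor on a smooth birational model over $Z$. Nef classes are also allowed to live on such models. We write $A\le B$ if $B-A$ is pseudo-effective on a common model. Siu's inequality says that
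\[
B\le N\,\frac{B\cdot A^{N-1}}{A^N}\,A
\]
for $B$ nef and $A$ nef and big. A \emph{Fujita part} of a big class $M$ is a polarization $A\le M$ with $A^N\ge\frac12\vol(M)$ and $M\cdot A^{N-1}\le2A^N$. Fujita parts exist by \cite{BDPP}.

\begin{lemma}\label{lem-Fujita}
Let $M$ be big and let $A\le M$ be nef with $A^N\ge\frac14\vol(M)$. Then every nef class $B\le M$ satisfies $B\le2^{N+2}A$. In particular, $f^*M\le\Lambda M$ implies $f^*A\le2^{N+2}\Lambda A$.
\end{lemma}

\begin{proof}
We have $N\,B\cdot A^{N-1}\le(A+B)^N\le2^N\vol(M)\le2^{N+2}A^N$. Now apply Siu's inequality.
\end{proof}

Let $\sesh(A)$ be the Seshadri constant of a polarization $A$ at a very general point $z$. For every effective $\bQ$-divisor $\Delta$, and every $d$-dimensional subvariety $V$ through $z$,
\begin{equation}\label{eq-mult}
\Delta\cdot A^{N-1}\ge\sesh(A)^{N-1}\mult_z\Delta,\qquad A^d\cdot V\ge\sesh(A)^d.
\end{equation}
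That a small Seshadri constant produces a fibration is an idea going back to \cite{EKL, HK}. We need an equivariant version.

\begin{lemma}\label{lem-collapse}
Let $(Z,f)$ be a system and $A$ a polarization with $f^*A\le\Lambda A$. There is an $f$-invariant rational fibration of $Z$, possibly onto a point, whose general fibre $F$ has dimension $d>0$ and satisfies
\[
A^d\cdot F\le(C\sesh(A))^d.
\]
Here $C$ depends only on $N$ and $\Lambda$.
\end{lemma}

\begin{proof}
We work on the model carrying $A$. Enlarging $\Lambda$, we assume that it is an integer and that $\Lambda A-f^*A$ is big. For rational $l>0$ and very general $z$, let $B_z(l)$ be the intersection of all effective $\Delta\sim_\bQ A$ with $\mult_z\Delta\ge l$. Put $d(l)=\dim_zB_z(l)$. If $0<d(l)<N$ and $V$ is a $d(l)$-dimensional component of $B_z(l)$ through $z$, then \cite[Lemmas 5.3 and 5.4]{HJL} give the following.
\begin{enumerate}[(a)]
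\item Every effective $\Delta\sim_\bQ A$ satisfies $\mult_V\Delta\ge\mult_z\Delta-l$.
\item If $d(2l)=d(l)$, then $A^{d(l)}\cdot V\le2^Nl^{d(l)}$.
\end{enumerate}

The function $d(l)$ is non-decreasing, and it is positive for $l>\sesh(A)$. Hence there is $l\le C\sesh(A)$ with $d\coloneqq d(l)=d(2\Lambda l)>0$. If $d=N$, then no $\Delta$ has multiplicity at least $l$ at $z$. Thus $A^N\le l^N$, and we take $F=Z$.

Suppose that $d<N$, and let $y$ be a very general point of $V$. By (a) we have $B_y(l)\subset B_z(2l)$, and the latter set coincides with $V$ near $y$. Since $y$ is also very general in $Z$, the set $B_y(l)$ has dimension $d$ at $y$. So it coincides with $V$ near $y$. Therefore $V=V_z$ is unique, and the map $z\mapsto[V_z]$ to the Chow variety is a rational fibration with fibres $V_z$.

The same argument applies to $\Lambda l$, and gives the same fibration. Since $\Lambda A-f^*A$ is $\bQ$-linearly equivalent to an effective divisor missing $z$, the map $f$ sends the germ of $B_z(l)$ at $z$ into $B_{f(z)}(\Lambda l)$. Hence $f(V_z)=V_{f(z)}$. The degree bound is (b).
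\end{proof}

\begin{lemma}\label{lem-slope}
Let $M$ be a class on $Z$, and $A\le M$ a polarization with $\sesh(A)>e>0$. For every movable curve class $\alpha$ we have $\mu_{\min,\alpha}(\Omega_Z)\ge-2\,M\cdot\alpha/e$. In particular, $K_Z+(2N/e)M$ is pseudo-effective.
\end{lemma}

\begin{proof}
We may replace $M$ by the pushforward of $A$. For large divisible $k$, the system $|kM|$ then generates $m$-jets at a general point, where $m=\lceil ek\rceil$.

Let $\mathcal G\subset T_Z$ be the maximal destabilizing subsheaf, of rank $r$ and slope $\mu$. We may assume that $\mu>0$, so that $\mathcal G$ is a foliation \cite{CP}. Outside a set of codimension two, the bundle of $m$-jets of $\sO(kM)$ along the leaves has graded pieces $\Sym^j\mathcal G^*\otimes\sO(kM)$, $0\le j\le m$. It is generically generated by global sections, so its slope $kM\cdot\alpha-\frac r{r+1}m\mu$ is non-negative. This proves the first claim. The second follows by duality \cite{BDPP}.
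\end{proof}

Subscripts $1$ and $2$ on divisors will denote pullbacks from the factors of $Z\times Z$. The next statement is the case $l=(N+2)k$ of the cited theorem.

\begin{theorem}[{\cite[Theorem 4.3]{HJL}}]\label{thm-HJL}
Let $N\ge2$. Let $R$ be a $\bQ$-divisor on $Z$, let $D$ be a Cartier divisor, and let $q$ be a positive integer. Let $\xi$ be the tautological class on $\bP(\sO(D_1)\oplus\sO(D_2))\to Z\times Z$. Suppose that $kR$ is Cartier and that $|k(R_1+R_2+q\xi)|$ generates $(N+2)k$-jets at a general point. Then for every $z\in Z$ there is an effective $\Delta\sim_\bQ2R+qD+K_Z$ with $\mult_z\Delta\ge1$.
\end{theorem}

\subsection{Asymptotic cohomology and nef classes of square zero}

Fix a non-principal ultrafilter on the set of factorials. For a $\bQ$-divisor $M$, let $\hh^i(M)$ be the limit of $N!\,h^i(Z,kM)/k^N$ along it. We use an ultrafilter instead of the upper limit of \cite{Kur} so that limits may be added.

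The usual estimate, obtained by adding very ample divisors one at a time, reads
\[
|h^i(\mathcal L)-h^i(\mathcal L')|\le C\,(1+\|\mathcal L-\mathcal L'\|)\,k^{N-1}
\]
for line bundles of numerical norm at most $k$, where $k\ge1$. So, as in \cite{Kur}, $\hh^i$ extends to a continuous function on $\NS_\bR(Z)$. It is invariant under twisted automorphisms, and $\hh^0=\vol$.

Suppose that $N\ge3$, and let $Y,Y'$ be general very ample divisors. Filtering the structure sheaf of $aY\cap bY'$ gives, for every line bundle $\mathcal L$,
\begin{equation}\label{eq-thick}
h^0(aY\cap bY',\mathcal L)\le ab\,h^0(Y\cap Y',\mathcal L).
\end{equation}

Let $L$ be a nef class on $Z$ with $L^2\equiv0$, and put $v(t)=\vol(M+tL)$. Where $M+tL$ is big, we have $v'(t)=N\langle(M+tL)^{N-1}\rangle\cdot L$ by \cite{BFJ}. This is the supremum of $N\,A^{N-1}\cdot L$ over all polarizations $A\le M+tL$. Hence $v$ is convex. It grows at most linearly, and we put
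\[
s(M)\coloneqq\lim_{T\to\infty}\vol(M+TL)/T.
\]

\begin{lemma}\label{lem-square}
For $N\ge3$, every $\bQ$-divisor $M$ and every $t>0$,
\[
t\,s(M)-\hh^1(M)\le\vol(M+tL)\le t\,s(M)+\vol(M).
\]
\end{lemma}

\begin{proof}
The upper bound follows from convexity. For the lower bound, take $t$ and $T$ rational, and an ample $\bQ$-divisor $A$ close to $L$. Let $Y,Y'$ be general members of a very ample system $|aA|$. Put $Y_k=(kt/a)Y$ and $Y'_k=(kT/a)Y'$, and write $M_u=M+uA$. The restriction sequences give
\begin{align*}
h^0(Y_k,kM_{T+t})&\ge h^0(kM_{T+t})-h^0(kM_T),\\
h^0(Y_k,kM_t)&\ge h^0(Y_k,kM_{T+t})-h^0(Y_k\cap Y'_k,kM_{T+t}),\\
h^0(kM_t)&\ge h^0(Y_k,kM_t)-h^1(kM).
\end{align*}
Fix an ample $H$ such that $H-M-(T+t)L$ is ample. By \eqref{eq-thick}, the last term of the second line is at most
\[
tT\,(A^2\cdot H^{N-2})\,k^N/(N-2)!+o(k^N).
\]
Now let $k\to\infty$ and then $A\to L$. As $L^2\equiv0$, we obtain $v(t)\ge v(T+t)-v(T)-\hh^1(M)$. Finally, let $T\to\infty$.
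\end{proof}

\section{Proof of Theorem~\ref{thm-main}}\label{sec-main}

\subsection{Reduction to a minimal system}

A full subquotient inherits the inequality $d_2<d_1^2$. So we may replace $(X,f)$ by a resolution of $(Y,g)$. Until the final proof of this section we assume the following.
\begin{quote}
The system $(X,f)$ is smooth of dimension $n$ and has no full subquotient of smaller dimension. Moreover $d_2(f)<d_1(f)^2$, and the numbers $d_1(f),\dots,d_{n-1}(f)$ are not all equal.
\end{quote}
In particular $n\ge3$. These assumptions are preserved by (i), by (ii), and by (iii) with smooth source.

Put $\lambda=d_1(f)$ and $\lambda'=d_1(f^{-1})=d_{n-1}(f)$. Both exceed $1$. By the Perron--Frobenius theorem, there are non-zero nef classes with
\[
f^*L=\lambda L,\qquad f^*L'=\lambda'^{-1}L'.
\]
Since $\lambda^2>d_2(f)$, we have $L^2\equiv0$. Let $H$ be very ample and put $H_m=(f^m)^*H$. The Hodge index theorem gives $L\cdot L'\cdot H^{n-2}>0$.

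\begin{lemma}\label{lem-minimal}
\begin{enumerate}[{\em (1)}]
\item There is no invariant fibration of $X$ whose base has dimension strictly between $0$ and $n$.
\item No curve $\Gamma$ with $L\cdot\Gamma=0$ passes through a very general point of $X$.
\item The class $L$ is numerically trivial on every proper periodic subvariety. Every moving periodic subvariety has dimension $0$ or $n$.
\item There are only finitely many periodic prime divisors $E_i$, and the matrix $(E_i\cdot E_j\cdot H^{n-2})$ is negative definite.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Otherwise the base or the generic fibre would be a full subquotient of smaller dimension.

(2) We have $f^*(H+TL)\le\Lambda(H+TL)$ with $\Lambda$ independent of $T>0$. Apply Lemma~\ref{lem-collapse} to rational approximations of $H+TL$. By (1),
\begin{equation}\label{eq-seshX}
\sesh(H+TL)\ge c\,T^{1/n}.
\end{equation}
A curve $\Gamma$ as in the statement would bound the left side.

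(3) If $L$ were non-trivial on a periodic subvariety, that subvariety would be a full subquotient. This remains true after extending scalars, so the second claim follows from (2).

(4) Suppose that finitely many $E_i$ have a matrix which is not negative definite. Then some non-zero effective combination $E$ of them has $E^2\cdot H^{n-2}\ge0$. Since $L\cdot E\cdot H^{n-2}=0$, the Hodge index theorem makes $E$ a positive multiple of $L$. This is absurd, because $E$ is periodic and $\lambda>1$. It follows that the classes of the $E_i$ are linearly independent, so there are finitely many.
\end{proof}

\begin{lemma}\label{lem-third}
If $\lambda=\lambda'$, then the numbers $H_m\cdot H^{n-3}\cdot L\cdot L'$, $m\in\bZ$, are unbounded.
\end{lemma}

\begin{proof}
Suppose that they are bounded. Since $CH_m-\lambda^{-m}L'$ is nef, letting $m\to-\infty$ shows that $L\cdot L'^2\cdot H^{n-3}=0$. If $n\ge4$, the Khovanskii--Teissier inequality shows that $H_m^2\cdot H^{n-4}\cdot L\cdot L'$ is bounded too.

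Apply \eqref{eq-submult} with $i=2$ and $A=H+uL+tL'$. Let $u\to\infty$ and then $t\to\infty$. Only the terms containing exactly one factor $L$ and one factor $L'$ survive, and we get $d_2(f)^m\le C\lambda^m$. Thus $d_2\le d_1=d_{n-1}$. By log-concavity $d_1=\dots=d_{n-1}$, contrary to our assumption.
\end{proof}

\subsection{A vanishing theorem for invariant classes}

In this subsection and the next, $\pi\colon S\to X$ is an equivariant surjective morphism from a smooth system of dimension $N$. We keep the letters $f$, $L$, $L'$ on $S$, and $H$ now denotes a very ample divisor on $S$.

\begin{proposition}\label{prop-vanishing}
Given finitely many $f$-invariant rational classes $G_j$ on $S$, there is an effective divisor $E$ with periodic components such that $\hh^1(G_j+E)=0$ for all $j$.
\end{proposition}

\begin{proof}
Put $P=L+L'$, and let $\Pi\subset S$ be the surface cut out by $N-2$ very general members of $|H|$. The class $P|_\Pi$ is nef and big. Call a prime divisor $V\subset S$ \emph{null} if $L$ and $L'$ are numerically trivial on it. This is equivalent to $P\cdot V\cdot H^{N-2}=0$.

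We claim that every curve $\Gamma\subset\Pi$ with $P\cdot\Gamma=0$ is cut out by a null divisor. Regard $\Pi$ as the geometric generic member of its family, and let $V\subset S$ be the closure of the image of $\Gamma$. Since $\Pi$ meets $V$ properly, $V$ is a divisor or $V=S$. In the first case $\Gamma=\Pi\cap V$ by Bertini's theorem, and $V$ is null. In the second case $\pi$ contracts $\Gamma$ by Lemma~\ref{lem-minimal}(2), and $\Gamma$ meets the smooth locus of $\pi$. On that locus, the points of $\Pi$ where $T_\Pi\cap\ker d\pi\ne0$ form a set of codimension at least $n-1\ge2$. This is a contradiction, and the claim follows.

By the Hodge index theorem on $\Pi$, the null divisors are finite in number and their intersection matrix is negative definite. They are permuted by $f$, and after iteration each is invariant. Choose an effective combination $E$ of them such that $(G_j+E)\cdot\Gamma<0$ for all $j$ and all curves $\Gamma$ as above.

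Let $M=G_j+E$. For some $T>0$, the class $(TP-M)|_\Pi$ is ample. Take ample $\bQ$-divisors $A$ and $A'$ close to $TL$ and $TL'$. Kodaira vanishing gives
\[
H^1(\Pi,k(M-A-A')-iH)=0\qquad(i\ge0)
\]
for divisible $k>0$. Going up a flag of hyperplane sections from $\Pi$ to $S$, and using the lemma of Enriques--Severi--Zariski at each stage, we get $H^1(S,k(M-A-A'))=0$.

Let $Y\in|aA|$ and $Y'\in|aA'|$ be general very ample divisors, and put $W_k=(k/a)Y\cap(k/a)Y'$. The Koszul resolution of the ideal of $W_k$ now gives
\[
h^1(k(M-A))+h^1(k(M-A'))\le h^1(\mathcal I_{W_k}(kM))\le h^1(kM)+h^0(W_k,kM).
\]
By \eqref{eq-thick}, it follows that
\begin{equation}\label{eq-Koszul}
\hh^1(M-A)+\hh^1(M-A')\le\hh^1(M)+N(N-1)\,b,\qquad b\coloneqq a^{-2}\vol(M|_{Y\cap Y'}).
\end{equation}
Since $M$ is invariant, $\hh^1(M-TL)=\hh^1(M-\lambda^{-m}TL)$ for all $m$. So $\hh^1(M-TL)=\hh^1(M)$ by continuity, and likewise for $L'$. Thus the left side of \eqref{eq-Koszul} tends to $2\hh^1(M)$ as $(A,A')\to(TL,TL')$. It remains to show that $b\to0$.

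Suppose instead that $b\ge b_0>0$ along a sequence. Enlarge $H$ so that $H-M$ is ample. Then $H_m-M$ is ample for all $m\in\bZ$, where $H_m=(f^m)^*H$. With $d=N-2$, we have $b\le H_m^d\cdot A\cdot A'$. In the limit,
\[
b_0\le T^2\,H_m^d\cdot L\cdot L'=T^2(\lambda'/\lambda)^m\,H^d\cdot L\cdot L'\qquad(m\in\bZ).
\]
Hence $\lambda=\lambda'$.

Next let $Q$ be a Fujita part of $M|_{Y\cap Y'}$. On $Y\cap Y'$ we have $Q\le H_m$ and $Q\le H$, so Siu's inequality gives $H_m\le d\,(H_m^d/Q^d)\,H$ there. Intersecting with $H^{d-1}$ yields
\[
b\,(H_m\cdot H^{d-1}\cdot A\cdot A')\le2d\,(H_m^d\cdot A\cdot A')(H^d\cdot A\cdot A').
\]
In the limit, $H_m\cdot H^{d-1}\cdot L\cdot L'$ is bounded independently of $m$. By the projection formula, the corresponding numbers on $X$ are bounded. This contradicts Lemma~\ref{lem-third}.
\end{proof}

\subsection{Invariant line bundles}

A class $D$ on $S$ is \emph{pseudo-effective along $L$} if for every $\eps>0$ the class $D+\eps H+TL$ is pseudo-effective for some $T$. For a nef class $A$, let $\fib(A)$ be the supremum of the numbers $\rho$ such that $A\ge\rho H$ on the generic fibre of $\pi$. We put $\fib(A)=\infty$ if $N=n$.

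Our aim is to establish the following property.
\begin{itemize}
\item[(V)] Some system obtained from $(X,f)$ by the operations (i)--(iii) carries a non-zero, finite-dimensional, invariant space of rational vector fields.
\end{itemize}

\begin{proposition}\label{prop-key}
Assume that $N<2n$, and let $D$ be a divisor on $S$ with $f^*D\sim D$. Suppose that:
\begin{enumerate}[{\em (a)}]
\item every moving periodic subvariety of $S$ of dimension less than $N$ is mapped to a point by $\pi$;
\item there is $c_0>0$ such that, for every $\eps>0$, there are $T$ and a nef class $Q\le D+\eps H+TL$ with $\fib(Q)\ge c_0$.
\end{enumerate}
Then either {\rm (V)} holds or, after an extension of scalars, a positive multiple of $D$ is linearly equivalent to an integral combination of periodic prime divisors.
\end{proposition}

\begin{proof}
We divide the proof into four steps. The constants $c$, $C$ and $\Lambda$ are independent of the parameters $\eps$, $\gamma$ and $\eta$ introduced below.

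\begin{step}
We show that $K_S+aD$ is pseudo-effective along $L$ for some integer $a>0$.

Let $A$ be a polarization with $f^*A\le\Lambda A$. By (a), the fibre in Lemma~\ref{lem-collapse} is either $S$ or contained in a fibre of $\pi$. Therefore
\begin{equation}\label{eq-noncollapse}
\sesh(A)\ge c\,\min\{\fib(A),(A^N)^{1/N}\}.
\end{equation}
Note also that if $G$ is invariant and $G+\eps H+tL$ is pseudo-effective, then
\begin{equation}\label{eq-displace}
f^*(G+2\eps H+2tL)\le\Lambda(G+2\eps H+2tL),
\end{equation}
with $\Lambda$ depending only on $f$ and $H$.

Now take $M=D+2\eps H+2TL$, with $T$ large in terms of $\eps$, and a Fujita part $A$ of $M$. Then $A^N\ge1$, and $\fib(A)\ge c$ by (b) and Lemma~\ref{lem-Fujita}. By that lemma and \eqref{eq-displace}, the estimate \eqref{eq-noncollapse} applies and gives $\sesh(A)\ge c$. Lemma~\ref{lem-slope} shows that $K_S+aM$ is pseudo-effective for some $a$ independent of $\eps$, as required.
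\end{step}

\begin{step}
We construct $\bQ$-divisors $M$ of arbitrarily small positive volume such that
\begin{equation}\label{eq-small}
M+D,\ M-D\text{ and }M-K_S\text{ are big},\qquad f^*M\le\Lambda M,\qquad\fib(A)\ge c,
\end{equation}
where $A$ is any Fujita part of $M$.

Put $G=2(K_S+aD)+2D+E$ and $\mathcal C=\{G,\,G+D,\,G-D,\,G-K_S\}$. Here $E$ is chosen by Proposition~\ref{prop-vanishing} so that $\hh^1$ vanishes on $\mathcal C$. After iteration these four classes are invariant. Since $\lambda>1$, no invariant class is big, so $\vol(G)=0$.

The class $G$ is pseudo-effective along $L$, and so is $G'-G/2$ for each $G'\in\mathcal C$. For rational $\eps>0$, put $s=s(G+\eps H)$. It follows that
\[
s>0,\qquad s(G'+\eps H)\ge2^{1-N}s,\qquad s(G+2\eps H)\le3^{N-1}s.
\]
Fix a small $\gamma>0$ and put $\delta=\gamma/s$. By Lemma~\ref{lem-square} and the continuity of $\hh^1$ and $\vol$, as $\eps\to0$ we have
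\[
\vol(G'+\eps H+\delta L)\ge2^{1-N}\gamma-o(1),\qquad\vol(G+2\eps H+2\delta L)\le C\gamma+o(1).
\]
So for small $\eps$ the class $M=G+2\eps H+2\delta L$ has volume at most $C\gamma$ and satisfies the bigness conditions. It satisfies $f^*M\le\Lambda M$ by \eqref{eq-displace}.

For the last condition, consider the convex function $v(t)=\vol(G+\eps H+tL)$. We have $v(0)=o(1)$ and $v(\delta)\ge\gamma-o(1)$, so $v'(\delta)\ge s/2$ for small $\eps$. Hence there is a polarization $A_0\le G+\eps H+\delta L$ with $N\,A_0^{N-1}\cdot L\ge s/3$. For large $T$,
\[
(A_0+TL)^N\ge Ts/3\ge v(\delta+T)/4.
\]
The class $G-D$ is pseudo-effective along $L$. So for large $T$, the class $G+\eps H+(\delta+T)L$ dominates a nef class $Q$ as in (b). Lemma~\ref{lem-Fujita} gives $Q\le2^{N+2}(A_0+TL)$. As $L$ is trivial on the fibres of $\pi$, we get $\fib(A_0)\ge c$. The same lemma then gives $\fib(A)\ge c$.

Adding a sufficiently small ample class makes $M$ rational and preserves \eqref{eq-small}.
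\end{step}

\begin{step}
Let $\eta>0$ be small. Take $M$ and $A$ as in Step~2, with $\gamma$ much smaller than $\eta$. Choose an integer $q$ such that $A'=qA$ has volume between $\eta$ and $2\eta$. Then $q\to\infty$ as $\gamma\to0$. By \eqref{eq-noncollapse},
\begin{equation}\label{eq-Aprime}
\fib(A')\ge cq,\qquad\sesh(A')\ge c\,\eta^{1/N}.
\end{equation}
We have $(2qM+K_S)\cdot A'^{N-1}\le3qM\cdot A'^{N-1}\le12\eta$. By \eqref{eq-mult}, every effective divisor in the class $2qM+K_S$ has multiplicity at most $C\eta^{1/N}$ at a very general point. We fix $\eta$ so that this is less than $1$.

Let $Z=\bP(\sO(D_1)\oplus\sO(D_2))\to S\times S$. The diagonal action of $f$ lifts to $Z$ and preserves the two sections $\Sigma_0\sim\xi-D_1$ and $\Sigma_\infty\sim\xi-D_2$. Put
\[
B=q(M-D)_1+q(M-D)_2+2q\xi\ \sim_\bQ\ q(M_1+M_2+\Sigma_0+\Sigma_\infty).
\]
Then $f^*B\le\Lambda B$ and $A'_1+A'_2\le B$. Moreover,
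\[
B\sim_\bQ2q\Sigma_0+q(M+D)_1+q(M-D)_2\sim_\bQ2q\Sigma_\infty+q(M-D)_1+q(M+D)_2.
\]
Since $M\pm D$ are big, these two expressions define a pencil. Its moving part is a nef class $\Phi\le B$ of degree $2q$ on the general fibre of $Z\to S\times S$.

Thus $B$ is big. Let $B'$ be a Fujita part of it. By Theorem~\ref{thm-HJL} and our choice of $\eta$, we have $\sesh(B')\le N+2$. Lemmas~\ref{lem-Fujita} and~\ref{lem-collapse} now give a moving periodic subvariety $F\subset Z_{\bk'}$ of dimension $d>0$ such that
\begin{equation}\label{eq-Fsmall}
(A'_1+A'_2+\Phi)^d\cdot F\le C.
\end{equation}

Let $W$ be the image of $F$ in $(S\times S)_{\bk'}$. If $\dim W=d-1$, then the left side of \eqref{eq-Fsmall} is at least $2q\sesh(A')^{d-1}$. If $\dim W=d$ and $\pi\times\pi$ maps $W$ to a point, then it is at least $(cq)^d$. By \eqref{eq-Aprime}, both are impossible for large $q$. So $F\to W$ is generically finite, and the image $\overline W$ of $W$ in $(X\times X)_{\bk'}$ has positive dimension.
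\end{step}

\begin{step}
The components of the geometric generic fibres of the two projections of $W$ are moving periodic subvarieties of $S$.

Suppose first that one of them is all of $S$. Over it, $F$ gives a periodic multisection $F'$ of $\bP(\sO(D)\oplus\sO)\to S$, defined over an extension of $\bk'$. Since $F$ is moving, $F'$ is neither $\Sigma_0$ nor $\Sigma_\infty$. The pushforward to $S$ of $(\Sigma_0-\Sigma_\infty)|_{F'}$ has periodic components, and it is linearly equivalent to a non-zero multiple of $D$. This is the second alternative.

Otherwise, by (a), all these components are contracted by $\pi$. Let $(s_1,s_2)$ be the generic point of $W$ and put $x_i=\pi(s_i)$. Then $x_1$ is algebraic over $\bk'(s_2)$, and $x_2$ is algebraic over $\bk'(s_1)$. By Lemma~\ref{lem-minimal}(3), each $x_i$ has transcendence degree $0$ or $n$, both over $\bk'$ and over $\bk'(x_{3-i})$.

If $x_1$ had transcendence degree $0$ over $\bk'$, then $s_1$ would have transcendence degree at most $N-n<n$. So $x_2$ would have transcendence degree $0$ as well, contrary to Step~3. By symmetry, both $x_i$ have transcendence degree $n$. The pair $(x_1,x_2)$ has transcendence degree at most $N<2n$, hence exactly $n$. Thus $\overline W$ is generically finite over both factors.

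Extend each $\bk$-derivation of $\bk'$ to $(X\times X)_{\bk'}$ by letting it kill $\sO_{X\times X}$. It then defines a normal vector field along the smooth locus of $\overline W$. These fields form a finite-dimensional $\bk'$-vector space, which is invariant because $f$ is defined on $X$ over $\bk$. The space is non-zero. Indeed, otherwise $\overline W$ would be defined over $\bk$, whereas its image in $X\times X$ is dense.

Finally, the normal bundle of $\overline W$ is generically and equivariantly isomorphic to $\mathrm{pr}_2^*T_X$, hence to $T_{\overline W}$. So (V) holds.\qedhere
\end{step}
\end{proof}

\subsection{Construction of a vector field}

Let $P=\bP(\Omega_X)$ be the bundle of tangent lines. Let $\zeta$ be its tautological class, so that $\sO(-\zeta)$ is a subbundle of the pullback of $T_X$. Let $H$ and $H_P$ be very ample divisors on $X$ and on $P$.

\begin{lemma}\label{lem-cotangent}
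Suppose that $K_X\cdot L\cdot H^{n-2}=0$. For every $\eps>0$ there are $T$ and a $\bQ$-divisor $Q$ on $P$ with the following properties:
\begin{enumerate}[{\em (1)}]
\item $\zeta+\eps H_P+TL-Q$ is ample;
\item the stable base locus of $Q$ does not dominate $X$;
\item $Q$ has degree at least $1/2$ on the lines in the fibres of $P\to X$.
\end{enumerate}
\end{lemma}

\begin{proof}
For large $t$, let $A$ be an ample $\bQ$-divisor very close to $t^{-1/n}(H+tL)$. Then $A^n$ is bounded above and below by positive constants, and $K_X\cdot A^{n-1}$ is bounded. By \eqref{eq-seshX} and Lemma~\ref{lem-slope}, there are constants $e,\mu>0$, independent of $t$, such that
\[
\sesh(A)>e,\qquad\mu_{\max,A^{n-1}}(\Omega_X)<\mu A^n.
\]

We first bound the sections of a saturated subsheaf $\mathcal F\subset\Sym^j\Omega_X\otimes\sO(uA)$ of rank $\rho$, where $u>0$. Put $x=u+j\mu$. Let $\Gamma$ be a general complete intersection curve of members of $|aA|$, where $a$ is large and depends only on $A$. By the Mehta--Ramanathan theorem, $\mu_{\max}(\mathcal F|_\Gamma)\le x\,a^{n-1}A^n$. Filtering sections by their order of vanishing along $\Gamma$ gives
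\begin{equation}\label{eq-h0}
h^0(\mathcal F)\le\rho\sum_{0\le i\le x/a}\tbinom{i+n-2}{n-2}\big((x-ia)a^{n-1}A^n+1\big)=\rho\Big(\frac{A^nx^n}{n!}+O(x^{n-1})\Big).
\end{equation}

Let $b$ be a large integer. Take $k$ large and divisible, and put $m=\lfloor ek\rfloor$. Let $r_j$ be the rank of $\Sym^j\Omega_X$. Let $\rho_j$ be the rank of the subsheaf of $\Sym^j\Omega_X\otimes\sO((b+1)kA)$ generated by its global sections. The bundle of $m$-jets of $\sO(kA)$ is generically generated, so it contains a trivial subsheaf of full rank. Twisting by $bkA$ and passing to the graded pieces, we obtain
\[
\sum_{j\le m}h^0\big(\Sym^j\Omega_X\otimes\sO((b+1)kA)\big)\ge h^0(bkA)\sum_{j\le m}r_j.
\]
Together with \eqref{eq-h0}, this gives
\[
\sum_{j\le m}\rho_j\ge\Big(\Big(\frac b{b+1+e\mu}\Big)^n-o(1)\Big)\sum_{j\le m}r_j.
\]
Hence $\rho_j\ge(1-C/b)r_j$ for some $j$ with $m/2\le j\le m$. Here $C$ is independent of $t$ and $b$.

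Fix a large integer $l$. Multiplicity at least $j/l$ at a given point imposes about $l^{1-n}r_j$ conditions on the forms of degree $j$ on $\bP^{n-1}$. Choose $b$ large in terms of $l$. Then the system $|j\zeta+(b+1)kA|$ has multiplicity less than $j/l$ at every point of a general fibre of $P\to X$. Its multiplier ideal with coefficient $l/j$ is therefore trivial along that fibre.

Put $b'=3(b+1)/e$, so that $b'>(b+1)k/j$. Choose an integral divisor $G$ such that $G-l(\zeta+b'A)$ is ample, with norm bounded in terms of $P$ alone. By Nadel vanishing and Castelnuovo--Mumford regularity, $K_P+G+(2n-1)H_P$ is globally generated along a general fibre. Dividing it by $l$ gives a $\bQ$-divisor
\[
Q\equiv\zeta+b'A+O(1/l).
\]
It has the required properties if we first take $l$ large, which fixes $b'$, and then take $t$ large.
\end{proof}

\begin{proposition}\label{prop-V}
Property {\rm (V)} holds.
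\end{proposition}

\begin{proof}
Suppose that it does not. By \eqref{eq-seshX} and Lemma~\ref{lem-slope}, $K_X$ is pseudo-effective along $L$. In view of Lemma~\ref{lem-minimal}(3), Proposition~\ref{prop-key} applies with $S=X$ and $D=K_X$. So after extending scalars, a multiple of $K_X$ is equivalent to a combination of periodic divisors. Hence $K_X\cdot L\cdot H^{n-2}=0$, and Lemma~\ref{lem-cotangent} applies.

Consider all periodic subvarieties of $P$ dominating $X$, over all extensions of scalars. Choose one of smallest dimension $N$, and let $\pi\colon S\to X$ be an equivariant resolution of it. Then $N<2n$. Condition (a) of Proposition~\ref{prop-key} follows from Lemma~\ref{lem-minimal}(3) and the minimality of $N$. Condition (b) holds for $D=\zeta$: take the moving part of the pullback to $S$ of the divisor $Q$ of Lemma~\ref{lem-cotangent}. So after a further extension we have $m\zeta\sim\Delta$ on $S$, where $m>0$ and $\Delta$ has periodic components.

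If $N>n$, then $\zeta$ is big on the general fibre of $\pi$. Some component of $\Delta$ must then dominate $X$, which contradicts the minimality of $N$. Thus $\pi$ is generically finite.

Let $u$ be a rational section of $\sO(m\zeta)$ with divisor $\Delta$. An iterate of $f$ multiplies $u$ by a scalar. So a further iterate lifts to the normal finite cover of $S$ obtained by adjoining an $m$-th root $w$ of $u$, and multiplies $w$ by a scalar. Now $w^{-1}$ is a rational section of $\sO(-\zeta)$, hence a rational vector field on that cover. It spans an invariant line. So (V) holds after all.
\end{proof}

\subsection{Integration of the vector field}

Replace $X$ by a resolution of the system in (V). Let $E$ be the union of the periodic prime divisors, and put $U=X\setminus E$. The poles of the vector fields in (V) lie in $E$, so
\[
\mathfrak g\coloneqq H^0(U,T_U)\ne0.
\]
By Lemma~\ref{lem-minimal}(4), regular functions on $U$ are constant. For the same reason, sections of $\sO_U(H)$ have poles of bounded order along $E$. Hence $H^0(U,\sO(H))$ is finite-dimensional. We now identify $\bk$ with $\bC$.

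\begin{lemma}\label{lem-flow}
The flow $\phi_t$ of any $v\in\mathfrak g$ defines a homomorphism from $\bC$ to the group of birational self-maps of $U$ which are isomorphisms in codimension one.
\end{lemma}

\begin{proof}
Let $\Pi$ be a general surface cut out by members of $|H|$. The curve $E\cap\Pi$ is negative definite. By Grauert's criterion, it has a strictly pseudoconvex neighbourhood $\Omega\subset\Pi$ which contains no other compact curve and whose complement $K=\Pi\setminus\Omega$ is connected.

For small $t$, the flow $\phi_t$ is defined on a fixed neighbourhood $\mathcal N$ of $K$ in $U$. Strict pseudoconvexity is an open condition. So every linear section $\Pi'$ close to $\Pi$ contains a strictly pseudoconvex open set whose complement lies in $\mathcal N$. By the Hartogs--Levi extension theorem for meromorphic functions, $\phi_t|_{\Pi'}$ extends to a meromorphic, hence rational, map $\Pi'\dashrightarrow X$.

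Choose a finite linear projection $X\to\bP^n$ under which $\Pi$ is the preimage of a plane. Near a general point of $K$, use affine coordinates on $\bP^n$ whose axes are all close to that plane. Each nearby coordinate line lies in a nearby plane, so $\phi_t$ is algebraic in each variable separately. Hence it is algebraic \cite[Chapter IX]{BM}.

The Zariski closure of its graph is irreducible and generically finite over $X$. By Bertini's theorem, its part over a general $\Pi'$ is irreducible. That part contains the graph of a rational map, so the degree over $X$ is one. Thus $\phi_t$ is rational, with inverse $\phi_{-t}$.

Every prime divisor $V\not\subset E$ meets $K$. Otherwise $V|_\Pi$ would be the restriction of a non-zero effective divisor $E'$ supported on $E$, and we would have $V\cdot E'\cdot H^{n-2}<0$. So for small $t$, both $\phi_t$ and $\phi_{-t}$ are local isomorphisms into $U$ at a general point of each such $V$. The local group law then extends to all of $\bC$.
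\end{proof}

\begin{lemma}\label{lem-q}
The irregularity of $X$ is positive.
\end{lemma}

\begin{proof}
Otherwise $\Pic(U)$ is finitely generated, and the divisible group $\{\phi_t\}$ acts trivially on it. Embed $U$ in a projective space $\bP^r$ by $H^0(U,\sO(H))$, and let $\overline X$ be its closure. Then each $\phi_t$ is induced by a linear automorphism of $\bP^r$. Hence $\mathfrak g$ is the Lie algebra of the neutral component $\mathbf G$ of the stabilizer of $\overline X$ in $\mathrm{PGL}_{r+1}$.

Suppose that $\mathbf G$ contains an additive one-parameter subgroup, generated by $v$. Let $\Gamma\subset X$ be the closure of a general orbit. Then $f^m(\Gamma)$ is an orbit closure of the linear vector field $f^m_*v\in\mathfrak g$, and time is a rational coordinate on it. Such an orbit is parametrized by polynomials of degree at most $r$. So the curves $f^m(\Gamma)$ have bounded degree in $\bP^r$.

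These curves move in covering families, and $L\le C\,\sO_{\overline X}(1)$. Hence $L\cdot f^m(\Gamma)=\lambda^mL\cdot\Gamma$ is bounded. Thus $L\cdot\Gamma=0$, contrary to Lemma~\ref{lem-minimal}(2).

Therefore $\mathbf G$ is a non-trivial torus. The fibration by its orbits is $f$-invariant, so $\mathbf G$ has a dense orbit by Lemma~\ref{lem-minimal}(1). The locus in $U$ where $\mathfrak g$ does not span $T_U$ is $f$-invariant, and hence contains no divisor. A non-trivial character of $\mathbf G$ then gives a non-constant regular function on $U$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
(1) We keep the reductions made above. By Lemmas~\ref{lem-q} and~\ref{lem-minimal}(1), the Albanese morphism of $X$ is generically finite onto its image $V$. The quotient of $V$ by its connected stabilizer is a point or a variety of general type \cite[Theorem 10.9]{Ueno}, and the quotient map is equivariant. By Lemma~\ref{lem-minimal}(1), the quotient has dimension $0$ or $n$. In the latter case $K_X$ would be an invariant big class, which is impossible since $\lambda>1$. So $V$ is an abelian variety. It is a full subquotient of the minimal dimension.

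(2) Let $(Y,g)$ be any full subquotient of the original system. Then
\[
d_{\dim Y-1}(g)=d_1(g^{-1})\le d_1(f^{-1})^a<d_1(g).
\]
This excludes the first alternative and shows that $m\ge3$.

Let $(V,g)$ be the abelian subquotient. Modulo $\Aut(V)$, there are only finitely many polarizations of a given degree \cite{NN}. So for some $j>0$ and $u\in\Aut(V)$, the map $ug^j$ fixes an ample class, and hence has finite order on $\NS(V)$. Since $g$ normalizes $\Aut(V)$, a power of $g$ acts on $\NS(V)$ as an element of $\Aut(V)$. Finally, $\NS(V)$ has rank at most $m^2$.
\end{proof}

\section{Proof of Theorem~\ref{thm-rank}}\label{sec-rank}

We recall the construction of \cite{Zhang09} and \cite[\S3]{Hu20}. There are a quasi-nef sequence $D_1,\dots,D_n$ and characters $\chi_i\colon G\to\bR_{>0}$ such that the products $\Theta_t=D_1\cdots D_t$ satisfy
\[
g^*\Theta_t\equiv\chi_1(g)\cdots\chi_t(g)\,\Theta_t\qquad(g\in G).
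\]
Each $\Theta_t$ is a limit of products of nef classes and has positive degree. The class $D_{t+1}$ is a limit of nef classes modulo the kernel of multiplication by $\Theta_t$. The homomorphism $(\log\chi_i)_i\colon G\to\bR^n$ has discrete image of rank $\dr(G)$.

\begin{lemma}\label{lem-characters}
For $g\in G$ we have
\[
d_k(g)\le\max_{|I|=k}\ \prod_{i\in I}\chi_i(g),
\]
with equality when $k=1$.
\end{lemma}

\begin{proof}
Each $\chi_i(g)$ is an eigenvalue of $g^*$ on a quotient of $\NS_\bR(X)$, so $\chi_i(g)\le d_1(g)$. It remains to prove the inequality. Put $H_m=(g^m)^*H$ and
\[
\delta_k(t)=\limsup_{m\to\infty}\big(H_m^k\cdot H^{n-t-k}\cdot\Theta_t\big)^{1/m},
\]
with $\delta_k(t)=0$ unless $0\le k\le n-t$. Then $\delta_k(0)=d_k(g)$ and $\delta_0(n)=1$.

Fix $t<n$, and put $e=n-t$, $D=D_{t+1}$ and $\chi=\chi_{t+1}(g)$. Let $\nu\ge1$ be maximal with $D^\nu\cdot H^{e-\nu}\cdot\Theta_t\ne0$. By passing to the limit, \eqref{eq-rKT} holds for intersection numbers against $\Theta_t$, with $D$ counted as a nef class. Since $\Theta_t$ is an eigenclass, \eqref{eq-submult} holds for $\delta_k(t)$ as well. Apply it to $A=H+uD$ and let $u\to\infty$. This gives
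\[
\delta_k(t)^m\le C\sum_j\chi^{mj}\,H_m^{k-j}\cdot H^{e-\nu-k+j}\cdot D^\nu\cdot\Theta_t.
\]
In each term, keep one factor $D$. Bound the other factors by using that $CH_m-\chi^mD$ and $CH-D$ are nef modulo the kernel of $\Theta_t$. We obtain
\[
\delta_k(t)\le\max\{\delta_k(t+1),\ \chi\,\delta_{k-1}(t+1)\}.
\]
The lemma follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-rank}]
Let $r=\dr(G)$. The $\ell_i=\log\chi_i$ are linear forms on a lattice of rank $r$, and they span the dual real vector space. The convex hull of the forms $\pm\ell_i$ is a centrally symmetric polytope of dimension $r$. So it has at least $r$ pairs of opposite vertices.

Since $n<2r$, one of these pairs equals $\{\pm\ell_i\}$ for exactly one index $i$. The condition that $\ell_i>|\ell_j|$ for all $j\ne i$ then defines a non-empty open cone. Choose $f\in G$ whose image lies in this cone. By Lemma~\ref{lem-characters},
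\[
d_1(f)=\chi_i(f),\qquad d_2(f)<d_1(f)^2,\qquad d_1(f^{-1})<d_1(f).
\]
Now apply Theorem~\ref{thm-main}(2).
\end{proof}

We end by showing that the threshold cannot be lowered.

\begin{example}\label{eg-sharp}
By \cite{McM}, there is an automorphism of a rational surface $S$ whose first dynamical degree is a Salem number $\lambda$ of degree greater than $n^2$. Put $r=\lfloor n/2\rfloor$ and $X=S^r\times\bP^{n-2r}$. The group $\bZ^r$ acts on $X$ factorwise, and a Z-connected subgroup $G$ of finite index has dynamical rank $r$.

For every non-trivial $f\in G$, the number $d_1(f)$ is a positive power of $\lambda$. All such powers have the same degree as $\lambda$. On the other hand, an abelian variety of dimension at most $n$ has Picard number at most $n^2$. So no full subquotient of $(X,f)$ is an abelian variety.
\end{example}

\end{document}
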